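\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,longtable}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

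\title{The Gamma-closure of the Fokker--Planck gradient-flow structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When the driving energy of a gradient system becomes singular, its energy-dissipation functional may $\Gamma$-converge to a functional that belongs to no gradient system. We determine which limits can occur for Fokker--Planck equations whose potential and time scale vary in an arbitrary way.

Every limit is the large-deviation functional of a Feller process that satisfies \emph{extended detailed balance}: an open set that can be re-entered from each of its boundary points carries a reversible measure. In dimension three and higher, and under a mild assumption on the limiting state space, the only other constraint is that jumps start and end on the boundary of that space. The same balance condition characterizes the limits of reversible Markov chains on any compact metric space.

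On a finite state space the condition allows one-way reactions and forbids one-way cycles. For a deterministic flow it says that every attractor contains a rest point. In particular, the Liouville equation of a Hamiltonian system is a $\Gamma$-limit of Wasserstein gradient flows, while an elliptic diffusion with non-gradient drift is not.
\end{abstract}

\noindent\textbf{Keywords.} Kramers problem, irreversible limit, gradient system, $\Gamma$-closure, extended detailed balance.

\section{Introduction}

\subsection{Diffusion in singular potential landscapes}

This paper is about sequences of Fokker--Planck equations
\begin{equation}\label{eq:FP}
\partial_t\rho_n=\tau_n\dv\bigl(\nabla\rho_n+\rho_n\nabla V_n\bigr)
\qquad\text{on }\R_+\times M,\quad M:=\R^d/\Z^d .
\end{equation}
The time scales $\tau_n>0$ and the potentials $V_n\in C^\infty(M)$ are arbitrary. The solution $\rho_n(t)$ is the law of a diffusion with generator $L_n=\tau_n(\Delta-\nabla V_n\cdot\nabla)$, which is reversible with respect to the probability measure $\gamma_n\propto e^{-V_n}\dd x$.

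The classical example is the high-activation-energy limit of Kramers~\cite{Kra40}, in which $V_n=V/\e_n$ and $\tau_n$ is exponentially large. Peletier and Schlottke~\cite{PS22} studied it for an asymmetric double well on the line. They showed that the gradient structure of~\eqref{eq:FP} breaks down as $\e_n\to0$, but that its energy-dissipation functional has a $\Gamma$-limit. This limit describes a one-way reaction $a\to b$ and does not come from a gradient system.

The class of gradient systems is therefore not closed, and one would like to know its closure. Can a limit contain a cycle of reactions, an oscillation, or a non-equilibrium steady state? Does any trace of the gradient structure survive? We answer these questions for~\eqref{eq:FP}.

\subsection{Gradient systems and convergence}

For a curve $\rho\in C([0,T];\cP(M))$ set, formally,
\begin{equation}\label{eq:In}
\cI^T_n(\rho):=\inf\Bigl\{\frac1{4\tau_n}\int_0^T\!\!\int_M\frac{|j+\tau_n(\nabla\rho+\rho\nabla V_n)|^2}{\rho}\ :\ \partial_t\rho+\dv j=0\Bigr\}.
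\end{equation}
The rigorous version is Definition~\ref{def:In}. The functional vanishes exactly on solutions of~\eqref{eq:FP}. Expanding the square gives the energy-dissipation form
\[
2\,\cI_n^T(\rho)=E_n(\rho)\Big|_{t=0}^{t=T}+\inf_j\int_0^T\bigl[R_n(\rho,j)+R_n^*(\rho,-\mathrm DE_n(\rho))\bigr]\dd t ,
\]
where $E_n=\cH(\cdot|\gamma_n)$ is the relative entropy and $R_n(\rho,j)=\frac1{2\tau_n}\int|j|^2/\rho$ is the Wasserstein dissipation potential. Thus $2\cI_n^T$ is the functional of~\cite{PS22}, minimized over the flux.

The main theorem of~\cite{PS22} has two parts: mass concentrates on a limiting state space, and the functionals $\Gamma$-converge for initial data that approach this space. We take this as our concept of convergence. Let $\cY_T$ be the compact metrizable space of non-negative measures on $[0,T]\times M$ whose first marginal is Lebesgue measure, with the narrow topology. We identify a curve $\rho$ with $\rho(t,\dd x)\dd t\in\cY_T$. For a functional $\cI$ on continuous curves, $\cI(\cdot|\rho^\circ)$ denotes its restriction to curves with $\rho(0)=\rho^\circ$, extended by $+\infty$ to $\cY_T$.

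\begin{definition}[Convergence]\label{def:conv}
Let $K\subset M$ be compact and non-empty, and let $\cI_0^T:C([0,T];\cP(K))\to[0,\infty]$ be given for each $T>0$. We call $\cI_0$ the \emph{limit on $K$} of $(\tau_n,V_n)$ if the following hold for every $T$.
\begin{enumerate}
\item \emph{Concentration:} if $\sup_n\cI_n^T(\rho_n)<\infty$, then $\int_0^T\!\int\dist(x,K)\,\rho_n(t,\dd x)\dd t\to0$.
\item \emph{$\Gamma$-convergence:} if $\rho^\circ_n\in\cP(M)$ converges narrowly to $\rho^\circ\in\cP(K)$, then $\cI^T_n(\cdot|\rho_n^\circ)$ $\Gamma$-converges in $\cY_T$ to $\cI_0^T(\cdot|\rho^\circ)$.
\end{enumerate}
\end{definition}

No structure is assumed for $\cI_0$, and no bound is imposed on the energies. The set $K$ may be finite, as in the Kramers limit, or all of $M$.

\subsection{Extended detailed balance}

Let $P=(P_t)_{t\ge0}$ be a Feller semigroup on a compact metric space $K$. We write $P_t(x,\dd y)$ for its kernels and $\bP_\mu$ for the law of the associated c\`adl\`ag process $X$ with initial law $\mu$. The semigroup generates a variational evolution through
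\begin{equation}\label{eq:IP}
\cI_P^T(\rho):=\inf\bigl\{\cH(\bQ|\bP_{\rho(0)}):\ X_t\text{ has law }\rho(t)\text{ under }\bQ\text{ for all }t\in[0,T]\bigr\}.
\end{equation}
Here $\bQ$ ranges over laws of paths on $[0,T]$. The zeros of $\cI^T_P$ are the solutions of the forward equation of $P$.

\begin{definition}[Extended detailed balance]\label{def:EDB}
An open set $U\subset K$ is \emph{re-entrant} if for every $x\in\overline U$ there is a $t>0$ with $P_t(x,U)>0$. We say that $P$ satisfies \emph{extended detailed balance} if every non-empty re-entrant open set $U$ carries a probability measure $\pi$ such that
\begin{equation}\label{eq:sym}
\pi(\dd x)P_t(x,\dd y)\quad\text{is symmetric on }U\times U\text{ for all }t>0 .
\end{equation}
\end{definition}

The condition describes what can happen to $\gamma_n$ when it is conditioned on $U$. Either part of the conditioned measure stays in $U$, and then it passes on its reversibility, or all of it drains to boundary points from which the limit process never enters $U$.

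\subsection{Main result: the $\Gamma$-closure}

A diffusion can imitate a jump only by a fast passage outside $K$. We therefore need some room around $K$.

\begin{definition}[Accessibility]\label{def:acc}
A closed set $A\subset K$ is \emph{accessible} if there are a point $o\in M$ and a non-decreasing function $\omega$ with $\omega(0+)=0$ such that each $x\in A$ is joined to $o$ by a path whose points $z$ satisfy $|z-x|\le\omega(\dist(z,K))$.
\end{definition}

For $d\ge3$ the boundary $\partial K$ of $K$ in $M$ is accessible if $K=M$, if $K$ is finite, if $K$ lies in a coordinate hyperplane, or if $K$ is the closure of a smooth domain with connected complement.

\begin{theorem}[Main result]\label{thm:main}
Let $d\ge3$, and let $K\subset M$ be a non-empty compact set with accessible boundary. Then $\cI_0$ is the limit on $K$ of some sequence $(\tau_n,V_n)$ if and only if $\cI_0=\cI_P$ for a Feller semigroup $P$ on $K$ such that
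\begin{enumerate}[(a)]
\item $P$ satisfies extended detailed balance, and
\item from every starting point, almost surely, each jump of the process starts and ends in $\partial K$.
\end{enumerate}
The `only if' part holds for every $d$ and every $K$. For $d\ge3$ the `if' part holds for every $K$ when the process has continuous paths.
\end{theorem}

For $K=M$, condition (b) means that paths are continuous. If $K$ has empty interior, it is void. Condition (a) involves no geometry, and it also solves the corresponding problem for Markov chains. Let $G_\lambda=\int_0^\infty e^{-\lambda t}P_t\,\dd t$ be the resolvent of $P$.

\begin{theorem}[Closure of the reversible chains]\label{thm:chains}
A Feller semigroup $P$ on a compact metric space $K$ satisfies extended detailed balance if and only if there are finite sets $F_n\subset K$ with $\sup_{x\in K}\dist(x,F_n)\to0$, and Markov chains on $F_n$ that are reversible for strictly positive measures, whose resolvents $G^n_\lambda$ satisfy
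\[
\max_{F_n}|G^n_\lambda f-G_\lambda f|\to0\qquad\text{for all }f\in C(K),\ \lambda>0 .
\]
\end{theorem}

By the Trotter--Kato theorem, this is the same as uniform convergence of the semigroups on bounded time intervals.

\subsection{The limiting functionals}

We now make the criterion explicit in three cases, always with $d\geq3$.

\begin{corollary}[Reaction networks]\label{cor:finite}
Let $K$ be finite and let $P$ have jump rates $q$. Then $\cI_P$ is a limit on $K$ if and only if each communicating class $C$ admits weights $m>0$ with $m(a)q(a,b)=m(b)q(b,a)$ for all $a,b\in C$.
\end{corollary}

On a finite set, the mechanism found in~\cite{PS22} is thus the only one: a limit consists of reversible blocks joined by one-way reactions. The cycle $a\to b\to c\to a$ never appears, not even as a transient class.

Next, let $(\Phi_t)_{t\ge0}$ be a continuous semiflow on $K$ and $P_tf=f\circ\Phi_t$. Then $\cI_P^T(\rho)$ is zero if $\rho(t)=(\Phi_t)_\#\rho(0)$ for all $t$, and infinite otherwise. An \emph{attractor}~\cite{Con78} is a non-empty set of the form
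\[
\Omega(\cN):=\bigcap_{t\ge0}\overline{\bigcup\nolimits_{s\ge t}\Phi_s(\cN)},
\]
where $\cN\subset K$ is compact and contains $\Omega(\cN)$ in its interior relative to $K$.

\begin{corollary}[Deterministic flows]\label{cor:flows}
For any compact $K$, the functional of a semiflow is a limit on $K$ if and only if every attractor contains a rest point. In particular:
\begin{enumerate}
\item the flow of a $C^2$ Hamiltonian $H$ on a compact sublevel set $\{H\le c\}\subset\R^{2k}$, placed in $M$ with $d\ge2k$, is a limit;
\item the flow of a divergence-free Lipschitz vector field on $M$ is a limit if and only if the field vanishes somewhere.
\end{enumerate}
\end{corollary}

One can picture the harmonic oscillator as the limit of a descent along a spiral ramp with ever more turns, which ends at the rest point. An attracting periodic orbit leaves such a ramp no place to end. Noise changes the picture completely.

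\begin{corollary}[Non-degenerate noise]\label{cor:noise}
Let $\cI_P$ be a limit on $K$, and let $O\subset K$ be a connected open subset of $M$. Suppose that the generator of $P$ acts on $C_c^\infty(O)$ as $Lf=\dv(a\nabla f)+b\cdot\nabla f$, with $a,b$ smooth and $a$ symmetric positive definite. Then $b=-a\nabla V$ on $O$ for some function $V$.
\end{corollary}

\subsection{Discussion}

\subsubsection{Main conclusions}

The results can be read as follows.
\begin{enumerate}
\item The energy and the dissipation potential may both be lost in the limit, but the gradient structure always leaves a trace, namely extended detailed balance.
\item Apart from the location of the jumps, it leaves no other trace.
\item The proof of (a) uses only reversibility. Variable mobilities or reversible jump processes therefore cannot produce a limit that violates~(a).
\end{enumerate}
We do not determine the closure for $d\le2$, where the channels of our construction would have to cross. We also do not treat the fluxes, whose limits depend on the position of these channels. Our potentials are obtained by a diagonal argument and are in general not of the form $V/\e_n$ with a fixed $V$.

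\subsubsection{Connection to large deviations and to earlier limits}

The functional $\cI_P$ is the rate function for the empirical measure of independent copies of the process~\cite{DG87,Kr18}. Its relation to gradient structures is explained in~\cite{MPR14}. The principle that convergence of processes corresponds to $\Gamma$-convergence of such functionals is known, see~\cite{Mar18}; Proposition~\ref{p:equiv} is the version that we need.

Earlier work starts from a given family of systems and computes its limit. This includes the Kramers limit~\cite{AMPSV12,LMPR17,PS22,PSch23}, membrane limits~\cite{FM26}, fast-reaction limits~\cite{MS20,PR23}, and $\Gamma$-expansions of level-two rate functionals~\cite{KS26}. Here we describe the set of all limits.

\subsubsection{Connections to chemical reactions and to other closure theorems}

Gorban and Yablonsky~\cite{GY11}, see also~\cite{GMY13}, characterized the limits of detailed-balance mass-action systems on a fixed finite set of species. We borrow their term, because on a finite set Definition~\ref{def:EDB} reduces to their condition for first-order reactions. A comparison of their theory with diffusion limits was proposed in~\cite{PS22}. Corollary~\ref{cor:finite} shows that for first-order reactions the two give the same networks.

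The closest result in spirit is that of Camar-Eddine and Seppecher~\cite{CES02}. Following Mosco~\cite{Mos94}, they identified the Mosco closure of the diffusion functionals in dimension three as a class of Dirichlet forms, and the idea of creating non-local interactions with thin channels comes from this line of work. There the reference measure is fixed, so that all limits are reversible. All irreversible limits in this paper are due to the degeneration of $\gamma_n$. The different question of when a single given evolution \emph{is} a gradient flow is treated in~\cite{BCF12,BM22}.

\subsubsection{Without concentration every process is a limit}

The first condition in Definition~\ref{def:conv} is essential. If only well-prepared initial data are considered, then $\Gamma$-convergence remembers nothing of reversibility.

\begin{corollary}\label{cor:all}
Let $P$ be any Feller semigroup on a compact set $K\subset\R^k$, and let $d=k+2$. There are an affine copy of $K$ in $M$ and a sequence $(\tau_n,V_n)$ for which part~2 of Definition~\ref{def:conv} holds with $\cI_0=\cI_P$.
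\end{corollary}

The proof adds a coordinate that acts as a slowly consumed fuel, as a reservoir does in a driven chemical cycle.

\subsection{Notation}

\begin{small}
\begin{longtable}{lll}
$\cI_n^T$, $\cI_P^T$ & pre-limit and limit functionals & Def.~\ref{def:In}, Eq.~\eqref{eq:IP}\\
$G^n_\lambda$, $G_\lambda$ & resolvents of $L_n$ and of $P$ & Sec.~\ref{ss:prelim}\\
$G^{m,c}_\lambda$ & resolvent of a reversible chain & Eq.~\eqref{eq:chain}\\
$\Lambda_P$ & Legendre transform of $\cI_P^T$ & Eq.~\eqref{eq:Lambda}\\
$\mathbb L_N$ & the lattice $(N^{-1}\Z/\Z)^d\subset M$ & Sec.~\ref{ss:lattice}\\
$\cY_T$ & measures on $[0,T]\times M$ with time marginal $\dd t$ & Sec.~1.2
\end{longtable}
\end{small}

\section{Elements of the proofs}

\textit{Duality.} The Legendre transform of $\cI_P^T$ is a Feynman--Kac functional. This turns Definition~\ref{def:conv} into convergence of resolvents and shows that every limit is of the form $\cI_P$ (Section~\ref{s:setup}).

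\smallskip
\textit{Conditioning the invariant measure.} The measures $\gamma_n$ may forget most of $K$, but detailed balance is invariant under multiplication by constants. We can therefore normalize $\gamma_n$ on any open set. The left-normalized measure of~\cite{PS22} is an instance of this. Doing it on all open sets gives extended detailed balance (Section~\ref{s:nec}).

\smallskip
\textit{Building the landscape from the bottom up.} For the converse we divide $K$ into small cells and order them by depth. At each stage we apply Definition~\ref{def:EDB} to the union $U$ of the cells not yet treated. If $U$ is not re-entrant, then one of its cells can be sent entirely into the treated part. If it is, then $\pi$ provides a reversible block of cells that leaks only into the treated part. Placing each block far above the previous ones gives a reversible chain (Section~\ref{ss:chains}).

\smallskip
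\textit{From chains to diffusions.} For $d\ge3$ any chain can be wired into a fine lattice. Any reversible nearest-neighbour chain is in turn a Kramers limit in an explicit periodic potential (Sections~\ref{ss:lattice} and~\ref{ss:Kramers}).

\section{Rigorous setup}\label{s:setup}

\subsection{Preliminary remarks}\label{ss:prelim}

A Feller semigroup on a compact metric space $K$ is a strongly continuous semigroup of positive operators on $C(K)$ with $P_t1=1$. We use the following facts from~\cite[Ch.~3--4]{EK86}. The process is strong Markov, and it is almost surely continuous at each fixed time. The map $x\mapsto\bP_x$ is continuous for the Skorokhod topology, so that the family $(\bP_x)_{x\in K}$ is tight. We write $P^n$, $G^n_\lambda$ and $\E^n_x$ for the objects that belong to $L_n$.

A uniformly bounded sequence of Borel functions $h_n$ on $M$ \emph{converges on $K$} to $h$ if $h_n(x_n)\to h(x)$ whenever $x_n\to x\in K$. In that case $h$ is continuous on $K$. By compactness, $h_n$ is then uniformly close to a continuous extension of $h$ on a small neighbourhood of $K$ when $n$ is large. Hence
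\begin{equation}\label{eq:cc}
\int h_n\,\dd\mu_n\to\int h\,\dd\mu\qquad\text{whenever }\mu_n\rightharpoonup\mu\in\cP(K).
\end{equation}
We will work with the two conditions
\begin{align}
&G^n_\lambda f\text{ converges on $K$ to }G_\lambda (f|_K)\quad\text{for all }f\in C(M),\ \lambda>0,\tag{R1}\label{R1}\\
&\sup\nolimits_x G^n_1\bigl(\dist(\cdot,K)\bigr)(x)\to0 .\tag{R2}\label{R2}
\end{align}
Applying~\eqref{eq:cc} to $\mu_n=\lambda G_\lambda^n(x_n,\cdot)$, we see that~\eqref{R1} can be iterated:
\begin{equation}\label{eq:iter}
h_n\to h\text{ on }K\quad\Longrightarrow\quad G^n_\lambda h_n\to G_\lambda h\text{ on }K.
\end{equation}
These remarks remain valid if $M$ is any compact metric space and the $n$-th objects live on closed sets $M_n\subset M$, provided each point of $K$ is a limit of points $x_n\in M_n$.

\subsection{Dual form of the functionals}

\begin{definition}\label{def:In}
For $\rho\in C([0,T];\cP(M))$, the value $\cI_n^T(\rho)$ is the supremum over $\varphi\in C^\infty([0,T]\times M)$ of
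\[
\int\varphi(T)\,\dd\rho(T)-\int\varphi(0)\,\dd\rho(0)-\int_0^T\!\!\int\bigl(\partial_t\varphi+L_n\varphi+\tau_n|\nabla\varphi|^2\bigr)\dd\rho(t)\,\dd t .
\]
\end{definition}

For $g\in C([0,T]\times M)$ and a Feller semigroup $P$ on a closed subset of $M$, set
\begin{equation}\label{eq:Lambda}
Y_g:=\int_0^Tg(t,X_t)\,\dd t,\qquad \Lambda_P(g|\rho^\circ):=\int\log\E_x\bigl[e^{Y_g}\bigr]\,\rho^\circ(\dd x).
\end{equation}
The next lemma goes back to~\cite{DG87}.

\begin{lemma}\label{l:dual}
The functional $\cI_P^T(\cdot|\rho^\circ)$ is convex and lower semicontinuous on $\cY_T$, and its Legendre transform is $\Lambda_P(\cdot|\rho^\circ)$. Moreover, $\cI_n^T=\cI^T_{P^n}$.
\end{lemma}

\begin{proof}
If $\bQ\ll\bP_{\rho^\circ}$, then the marginals $\bQ_t$ depend continuously on $t$. Hence $\cI_P^T(\rho|\rho^\circ)$ is the infimum of $\cH(\bQ|\bP_{\rho^\circ})$ under the affine constraints $\bQ_0=\rho^\circ$ and $\bQ_t(\dd x)\dd t=\rho$. This gives convexity. The sublevel sets of the relative entropy are compact for setwise convergence, and the constraints are continuous, which gives lower semicontinuity. The Legendre transform is the supremum of $\E_{\bQ}Y_g-\cH(\bQ|\bP_{\rho^\circ})$ over $\bQ$ with $\bQ_0=\rho^\circ$. Conditioning on $X_0$ and applying the Gibbs variational principle, we find that it equals~\eqref{eq:Lambda}.

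Now take $P=P^n$. The expression in Definition~\ref{def:In} is the expectation, under any admissible $\bQ$, of the logarithm of an exponential martingale with $\bP_{\rho(0)}$-mean one. The entropy inequality gives $\cI_n^T\le\cI^T_{P^n}$. Conversely, let $g$ be smooth and let $v>0$ solve $\partial_tv+L_nv+gv=0$ with $v(T)=1$. The choice $\varphi=\log v$ and the Feynman--Kac formula give $\cI_n^T(\rho)\ge\langle g,\rho\rangle-\Lambda_{P^n}(g|\rho(0))$. By the Fenchel--Moreau theorem, the supremum over $g$ is $\cI_{P^n}^T(\rho)$.
\end{proof}

\subsection{Convergence of functionals and of resolvents}

\begin{proposition}\label{p:equiv}
$\cI_0$ is the limit on $K$ of $(\tau_n,V_n)$ if and only if $\cI_0=\cI_P$ for a Feller semigroup $P$ on $K$ that satisfies \eqref{R1} and~\eqref{R2}.
\end{proposition}

\begin{proof}
\textit{Step 1: \eqref{R1} implies $\Gamma$-convergence.}
Let $x_n\to x\in K$ and $k\geq1$. Let $s_1,\dots,s_k$ be independent standard exponential times, independent of the process, and put $t_i=s_1+\dots+s_i$. For $\alpha_i\ge0$ and $f_i\in C(M)$,
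\[
\E^n_{x_n}\prod_{i=1}^ke^{-\alpha_is_i}f_i(X_{t_i})=G^n_{1+\alpha_1}\bigl(f_1\,G^n_{1+\alpha_2}(f_2\cdots)\bigr)(x_n).
\]
By~\eqref{eq:iter} this converges to the same expression for $P$. The laws of $(s_i,X_{t_i})_{i\le k}$ are tight, so they converge narrowly. The $k$-th moment of $Y_g$ is the expectation of
\[
k!\,\one_{\{t_k<T\}}\,e^{t_k}\prod\nolimits_ig(t_i,X_{t_i}),
\]
which is a bounded and almost everywhere continuous function of these variables. As $Y_g$ is bounded, $\log\E^n_\cdot e^{Y_g}$ converges on $K$ to $\log\E_\cdot e^{Y_g}$. By~\eqref{eq:cc}, $\Lambda_{P^n}(g|\rho_n^\circ)\to\Lambda_P(g|\rho^\circ)$ whenever $\rho^\circ_n\rightharpoonup\rho^\circ\in\cP(K)$.

The space $\cY_T$ is compact and metrizable. Every subsequence of $\cI^T_n(\cdot|\rho_n^\circ)$ therefore has a further subsequence that $\Gamma$-converges, and the limit is convex and lower semicontinuous~\cite{DM93}. Infima of continuous perturbations converge, so the Legendre transform of this limit is $\Lambda_P(\cdot|\rho^\circ)$. By Lemma~\ref{l:dual} the limit is $\cI_P^T(\cdot|\rho^\circ)$.

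\smallskip
\textit{Step 2: Concentration is equivalent to~\eqref{R2}.}
Let $g=\dist(\cdot,K)$. Condition~\eqref{R2} holds if and only if $\sup_x\E^n_xY_g\to0$ for every $T$. This follows from concentration, applied to solutions of~\eqref{eq:FP} that start from Dirac masses. Conversely, it implies $\Lambda_{P^n}(\beta g|\rho_n(0))\to0$ for every $\beta>0$ and all initial data. Concentration then follows from
\[
\beta\langle g,\rho_n\rangle\le\cI_n^T(\rho_n)+\Lambda_{P^n}(\beta g|\rho_n(0))
\]
by letting first $n$ and then $\beta$ tend to infinity.

\smallskip
\textit{Step 3: $\Gamma$-convergence implies~\eqref{R1}.}
Let $x_n\to x\in K$, and let $\rho_n$ solve~\eqref{eq:FP} with initial datum $\delta_{x_n}$. By $\Gamma$-convergence, $\Lambda_{P^n}(\cdot|\delta_{x_n})$ converges pointwise to the Legendre transform $\Lambda_0$ of $\cI^T_0(\cdot|\delta_x)$. Taylor's formula gives
\[
\bigl|\Lambda_{P^n}(sg|\delta_{x_n})-s\langle g,\rho_n\rangle\bigr|\le s^2T^2\|g\|_\infty^2\qquad\text{for }s\in\R .
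\]
Every limit point $\rho$ of $\rho_n$ therefore satisfies $\langle g,\rho\rangle=\partial_s\Lambda_0(sg)|_{s=0}$. Hence $\rho_n$ converges to a limit $\rho^x$ that depends only on $x$. It is a zero of $\cI_0^T(\cdot|\delta_x)$, and so it is a continuous curve in $\cP(K)$ that starts at $\delta_x$. This holds for all $T$.

Define $G_\lambda(x,\cdot):=\int_0^\infty e^{-\lambda t}\rho^x(t)\,\dd t$. Then~\eqref{R1} holds for these kernels. In particular, $\lambda G_\lambda$ is a positive operator on $C(K)$ that preserves constants, and by~\eqref{eq:iter} the resolvent identity passes to the limit. Since $\lambda G_\lambda f\to f$ boundedly and pointwise as $\lambda\to\infty$, the common range of the $G_\lambda$ is weakly dense, and hence dense, in $C(K)$. By the Hille--Yosida theorem $(G_\lambda)$ is the resolvent of a Feller semigroup $P$. Step~1 now gives $\cI_0=\cI_P$.
\end{proof}

\section{Properties of every limit}\label{s:nec}

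\subsection{Extended detailed balance}

\begin{proposition}\label{p:nec}
Let $M$ be a compact metric space, and let $K,M_n\subset M$ be closed sets such that each point of $K$ is a limit of points of $M_n$. Let $P^n$ be Feller semigroups on $M_n$ that are reversible for probability measures $\gamma_n$ with support $M_n$. If \eqref{R1} and~\eqref{R2} hold, then $P$ satisfies extended detailed balance.
\end{proposition}

\begin{proof}
Let $U\subset K$ be non-empty, open and re-entrant. The open set
\[
O:=\{z\in M:\dist(z,U)<\dist(z,K\setminus U)\}
\]
satisfies $O\cap K=U$ and $\overline O\cap K=\overline U$; here $\dist(z,\emptyset)=\infty$. By~\eqref{R2} we can choose $\delta_n\to0$ so slowly that
\begin{equation}\label{eq:deltan}
\sup\nolimits_xG^n_1\bigl(x,\{\dist(\cdot,K)\ge\delta_n\}\bigr)\to0
\end{equation}
and that $U_n:=M_n\cap O\cap\{\dist(\cdot,K)<\delta_n\}$ is non-empty for large $n$. Then $\gamma_n(U_n)>0$. Along a subsequence, the conditioned measures $\mu_n:=\gamma_n(\cdot\,|U_n)$ converge to some $\mu\in\cP(\overline U)$. Reversibility gives
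\begin{equation}\label{eq:symn}
\int f\,G^n_\lambda(g\one_{U_n})\,\dd\mu_n=\int g\,G^n_\lambda(f\one_{U_n})\,\dd\mu_n\qquad\text{for }f,g\in C(M).
\end{equation}
If $g$ vanishes outside $O$ and $\lambda\ge1$, then~\eqref{eq:deltan} shows that $G^n_\lambda(g\one_{U_n})-G^n_\lambda g\to0$ uniformly.

\smallskip
\textit{Step 1: $\mu$ charges $U$.}
Take $\lambda=1$, $f=1$, and a function $g\ge0$ with $\{g>0\}=O$. The right-hand side of~\eqref{eq:symn} is at most $\int g\,\dd\mu_n$. With~\eqref{eq:cc} we find
\[
\int G_1g\,\dd\mu\le\int g\,\dd\mu .
\]
Since $U$ is re-entrant, $G_1g>0$ on $\overline U$. Therefore $\mu(U)>0$.

\smallskip
\textit{Step 2: Symmetry.}
Let $f,g\in C(K)$ vanish outside $U$, and extend them continuously to $M$ so that they vanish outside $O$. Passing to the limit in~\eqref{eq:symn} gives $\int fG_\lambda g\,\dd\mu=\int gG_\lambda f\,\dd\mu$ for all $\lambda\ge1$. By uniqueness of Laplace transforms, $\int fP_tg\,\dd\mu=\int gP_tf\,\dd\mu$ for all $t$. Hence $\pi:=\mu(\cdot\,|U)$ satisfies~\eqref{eq:sym}.
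\end{proof}

\subsection{Location of the jumps}

\begin{proposition}\label{p:jumps}
If the diffusions~\eqref{eq:FP} satisfy~\eqref{R1}, then $P$ has property (b) of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Two distinct points of $K$, one of which lies in the interior, are separated in $M$ by a small sphere $\Sigma\subset K$. They have open neighbourhoods $O_1,O_2$ whose closures lie on opposite sides of $\Sigma$. Countably many such products $O_1\times O_2$ cover all these ordered pairs of points. It therefore suffices to exclude jumps from $O_1$ to $O_2$.

Choose $\chi,g\in C(M;[0,1])$ with $\chi=1$ on $\Sigma$, $\chi=0$ on $O_1\cup O_2$, and $\{g>0\}=O_2$. For $\beta>0$ let
\[
v_\beta(x):=\E_x\int_0^\infty\exp\Bigl(-t-\beta\int_0^t\chi(X_s)\,\dd s\Bigr)g(X_t)\,\dd t ,
\]
and define $v^n_\beta$ in the same way for $P^n$. The Feynman--Kac formula gives the norm-convergent series
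\[
v_\beta=\sum_{j\ge0}\bigl(\beta G_{1+\beta}(1-\chi)\bigr)^jG_{1+\beta}\,g ,
\]
where $1-\chi$ acts by multiplication, and likewise for $v^n_\beta$. By~\eqref{eq:iter}, $v^n_\beta$ converges on $K$ to $v_\beta$.

A continuous path from $O_1$ to $O_2$ meets $\Sigma$. The strong Markov property therefore gives $v^n_\beta\le\max_\Sigma v^n_\beta$ on $O_1$. In the limit, $v_\beta\le\max_\Sigma v_\beta$ on $O_1\cap K$. As $\beta\to\infty$, the function $v_\beta$ decreases to zero on $\Sigma$, by right-continuity of paths, and the convergence is uniform by Dini's theorem. Hence $v_\beta\to0$ on $O_1\cap K$.

It follows that the process started in $O_1$ almost surely does not leave $O_1$ for the first time by a jump into $O_2$, since such a path contributes to $v_\beta$ a positive amount that is bounded below uniformly in $\beta$. Every jump from $O_1$ to $O_2$ is a first exit of this type after some rational time. The Markov property concludes the proof.
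\end{proof}

Propositions~\ref{p:equiv}, \ref{p:nec} and~\ref{p:jumps} prove the `only if' part of Theorem~\ref{thm:main}.

\section{Construction of the landscapes}

A reversible chain on a finite set $F$ is given by masses $m(a)>0$ and symmetric conductances $c(a,b)\ge0$. Its rates are $c(a,b)/m(a)$, and its resolvent $u=G^{m,c}_\lambda f$ is the unique solution of
\begin{equation}\label{eq:chain}
m(a)\bigl(\lambda u(a)-f(a)\bigr)=\sum_{b\neq a}c(a,b)\bigl(u(b)-u(a)\bigr),\qquad a\in F .
\end{equation}

\subsection{From extended detailed balance to reversible chains}\label{ss:chains}

In this section $K$ is any compact metric space. To keep track of which jumps are allowed, we fix a continuous symmetric function $e:K\times K\to[0,\infty)$ that vanishes on the diagonal and satisfies
\begin{equation}\label{eq:e}
e(X_{t-},X_t)=0\quad\text{for all }t>0,\qquad\bP_x\text{-almost surely for all }x .
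\end{equation}
The choice $e\equiv0$ is always possible.

\begin{proposition}\label{p:chains}
Let $P$ satisfy extended detailed balance. Let $\eta>0$ and finitely many pairs $(f,\lambda)\in C(K)\times(0,\infty)$ be given. Then there is a reversible chain $(m,c)$ on a finite $\eta$-dense set $F\subset K$ such that $c(a,b)=0$ whenever $e(a,b)>\eta$, and
\[
\max\nolimits_F|G^{m,c}_\lambda f-G_\lambda f|\le\eta\qquad\text{for each of the given pairs.}
\]
\end{proposition}

\begin{proof}
Fix $h>0$, $\delta\in(0,\eta)$, and a finite $\delta$-dense set $F\subset K$.

\smallskip
\textit{Step 1: Ordering the cells.}
We construct a partition $F=B_1\cup\dots\cup B_\ell$, weights $m_0>0$ on $F$, and a stochastic matrix $k$ on $F$ with the following properties.
\begin{enumerate}[(i)]
\item $k(a,b)=0$ if $a\in B_i$, $b\in B_j$ and $j>i$.
\item $m_0(a)k(a,b)=m_0(b)k(b,a)$ if $a$ and $b$ lie in the same block.
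\item Each row $k(a,\cdot)$ is an average of measures $p_\#P_h(x,\cdot)$ with $\dist(x,a)\le\delta$, where $p:K\to F$ is a Borel map that moves points by at most $\delta$.
\end{enumerate}
Suppose that blocks with union $D\ne F$ have been constructed, together with their rows and weights. Initially $D=\emptyset$. The set
\[
U:=\{x\in K:\dist(x,F\setminus D)<\dist(x,D)\}
\]
is open and contains $F\setminus D$. Let $p$ be a Borel nearest-point projection onto $F$ that resolves ties in favour of $D$. Then $p^{-1}(D)=K\setminus U$.

Suppose first that $U$ is not re-entrant. Then some $x\in\overline U$ satisfies $P_h(x,U)=0$. Since $x\in\overline U$, we have $\dist(x,F\setminus D)=\dist(x,F)\le\delta$. Choose $a\in F\setminus D$ with $\dist(x,a)\le\delta$. Let the next block be $\{a\}$, with $m_0(a):=1$ and $k(a,\cdot):=p_\#P_h(x,\cdot)$. This row is supported in $D$.

Suppose next that $U$ is re-entrant, and let $\pi$ be as in Definition~\ref{def:EDB}. Let the next block be $B:=\{a:\pi(p^{-1}a)>0\}$, which is a non-empty subset of $F\setminus D$. For $a\in B$ and $b\in F$ put
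\[
m_0(a):=\pi(p^{-1}a),\qquad k(a,b):=\frac1{m_0(a)}\int_{p^{-1}a}P_h(x,p^{-1}b)\,\pi(\dd x).
\]
For $b\notin D$ the set $p^{-1}b$ lies in $U$, so by~\eqref{eq:sym} the integral is unchanged when $a$ and $b$ are exchanged. This gives (ii), and it shows that $k(a,b)=0$ for $b\notin D\cup B$.

In both cases $D$ grows, so the construction ends after finitely many stages.

\smallskip
\textit{Step 2: Comparison with $P$.}
By (iii) and the uniform continuity of $g$ and $P_hg$, we have $\max_F|kg-P_hg|\to0$ as $\delta\to0$, for each $g\in C(K)$. Let $(Z_j)$ be the discrete-time chain with matrix $k$. For fixed $J$ and $\Psi\in C(K^{J+1})$ it follows that
\begin{equation}\label{eq:skeleton}
\max_{a\in F}\bigl|\E_a\Psi(Z_0,\dots,Z_J)-\E_a\Psi(X_0,X_h,\dots,X_{Jh})\bigr|\to0\qquad\text{as }\delta\to0 .
\end{equation}
Indeed, for product functions $\Psi$ this follows by induction, and the general case follows from the Stone--Weierstrass theorem.

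\smallskip
\textit{Step 3: Removing forbidden transitions.}
Let $k'$ be obtained from $k$ by moving the entries with $e(a,b)>\eta$ to the diagonal. Since $e$ is symmetric, (i) and (ii) still hold. Fix $T>0$ and put $J=\lceil T/h\rceil$. We claim that
\begin{equation}\label{eq:etight}
\sup_x\E_x\max_{1\le j\le J}e(X_{(j-1)h},X_{jh})\to0\qquad\text{as }h\to0 .
\end{equation}
By tightness, the Skorokhod modulus $w'(X,h,T+1)$ of~\cite[Sec.~3.6]{EK86} tends to zero in probability, uniformly in $x$. When this modulus is less than $r$, each pair $(X_{(j-1)h},X_{jh})$ is within $r$, in each coordinate, of the diagonal or of some pair $(X_{t-},X_t)$. So~\eqref{eq:etight} follows from~\eqref{eq:e} and the uniform continuity of $e$.

The chains with matrices $k$ and $k'$ can be coupled so that they agree until $Z$ first makes a transition with $e>\eta$. By~\eqref{eq:skeleton}, \eqref{eq:etight} and Markov's inequality, the probability that this happens within $J$ steps vanishes, uniformly in the starting point, as first $\delta\to0$ and then $h\to0$. The generator $q:=(k'-I)/h$ has the resolvent
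\[
(\lambda-q)^{-1}=\sum_{j\ge0}h\,(1+\lambda h)^{-j-1}(k')^j .
\]
In the same iterated limit, the terms with $j\le J$ applied to $f$ converge uniformly to $\int_0^Te^{-\lambda t}P_tf\,\dd t$, by~\eqref{eq:skeleton} and the strong continuity of $P$. The remaining terms contribute at most $\lambda^{-1}e^{-\lambda T}\|f\|_\infty$. We can therefore choose $T$, $h$ and $\delta$ such that $\max_F|(\lambda-q)^{-1}f-G_\lambda f|\le\eta/2$ for the given pairs.

\smallskip
\textit{Step 4: Restoring detailed balance.}
This step is the finite-state mechanism of~\cite{GY11}. For $\theta\in(0,1)$ and distinct points $a\in B_i$, $b\in B_j$ with $j\le i$, put
\[
m(a):=\theta^im_0(a),\qquad c(a,b):=c(b,a):=m(a)q(a,b).
\]
By (ii) this is consistent when $i=j$. The rate from $a$ to $b$ is $q(a,b)$. If $j<i$, then the rate from $b$ to $a$ is $O(\theta^{i-j})$, while $q(b,a)=0$ by (i). So the rates converge to $q$ as $\theta\to0$, and the assertion holds for small $\theta$.
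\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
For the existence of the chains, apply Proposition~\ref{p:chains} with $e\equiv0$, $\eta=1/n$, and the first $n$ terms of a dense sequence of pairs $(f,\lambda)$. Convergence extends to all pairs, because every resolvent satisfies
\begin{equation}\label{eq:resbounds}
\|G_\lambda\|\le1/\lambda,\qquad\|G_\lambda-G_{\lambda'}\|\le|\lambda-\lambda'|/(\lambda\lambda').
\end{equation}
The converse is Proposition~\ref{p:nec} with $M=K$ and $M_n=F_n$.
\end{proof}

\subsection{From chains to the lattice}\label{ss:lattice}

From now on $M$ is again the torus, with $d\ge3$. Let $A\subset K$ be an accessible closed set, possibly empty, and put
\begin{equation}\label{eq:edef}
e(x,y):=\min\bigl\{|x-y|,\ \max\{\dist(x,A),\dist(y,A)\}\bigr\}.
\end{equation}
We regard $\mathbb L_N=(N^{-1}\Z/\Z)^d$ as a graph with nearest-neighbour edges.

\begin{lemma}[Channels]\label{l:channels}
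There is a non-decreasing function $\widetilde\omega$ with $\widetilde\omega(0+)=0$, depending only on $\omega$ and $d$, with the following property. Let $F\subset K$ be finite and $\eta$-dense, and let $N$ be sufficiently large. Then $\mathbb L_N$ can be partitioned into connected sets $C_a$, $a\in F$, such that
\begin{enumerate}[(i)]
\item $C_a$ contains a site $r_a$ with $|r_a-a|\le\sqrt d/N$;
\item $C_a$ and $C_b$ are joined by an edge if $a\ne b$ and $e(a,b)\le\eta$;
\item $|y-a|\le\widetilde\omega(\dist(y,K)+\eta)$ for all $y\in C_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textit{Step 1: Disjoint arcs.}
For each pair $\{a,b\}$ as in (ii) we choose a path from $a$ to $b$ with a marked point. If $|a-b|\le\eta$, we take a shortest segment and mark its midpoint. Otherwise there are $a',b'\in A$ within distance $\eta$ of $a$ and $b$. We then go straight from $a$ to $a'$, follow the paths of Definition~\ref{def:acc} from $a'$ to $o$ and from $o$ to $b'$, go straight to $b$, and mark $o$. In both cases each point $z$ of the half that starts at $a$ satisfies $|z-a|\le\omega(\dist(z,K))+\eta$.

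Replace each path by a polygonal one at uniform distance less than $\eta$, with the same end points and with interior vertices in general position. Since $d\ge3$, we obtain simple arcs that meet $F$ and each other only at their end points. We can arrange that each marked point lies in the interior of a segment.

\smallskip
\textit{Step 2: Lattice paths.}
Let $r_a$ be a site nearest to $a$. Follow each segment of each arc by a monotone lattice path at distance $O(1/N)$. This gives a walk from $r_a$ to $r_b$, which we cut at an edge next to the marked point. Let $C_a^0$ consist of $r_a$ and of all pieces of walks that start at $r_a$. This set is connected.

For large $N$ the sets $C^0_a$ are pairwise disjoint. Indeed, half-arcs that start at different points of $F$ are disjoint compact sets, except for the two halves of one arc. Those meet only at the marked point, and there the walk is monotone. Properties (i) and (ii) now hold. For large $N$ we also have $|r_a-a|\le\eta$ and
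\[
|z-a|\le\omega(\dist(z,K)+2\eta)+3\eta\qquad\text{for }z\in C_a^0 .
\]

\smallskip
\textit{Step 3: Filling in.}
We assign the remaining sites by induction on their graph distance to $\bigcup_aC_a^0$. A site at distance $j\ge1$ joins the set of one of its neighbours at distance $j-1$. The resulting sets $C_a$ are connected. The sites $r_b$ are $2\eta$-dense in $K$, so for each $y\in C_a$ there is a $z\in C_a^0$ with $|y-z|\le s:=\sqrt d\,(\dist(y,K)+2\eta)$. Hence
\[
|y-a|\le s+\omega(\dist(y,K)+s+2\eta)+3\eta ,
\]
which proves (iii).
\end{proof}

Let $(m,c)$ be a reversible chain on $F$ with $c(a,b)=0$ whenever $e(a,b)>\eta$. For $\theta>0$ we define a nearest-neighbour chain $(m_\theta,c_\theta)$ on $\mathbb L_N$. The site $r_a$ has mass $m(a)$, and all other sites have mass $\theta$. Edges within a set $C_a$ have conductance $1/\theta$. For each pair with $c(a,b)>0$, one edge between $C_a$ and $C_b$ has conductance $c(a,b)$. All other edges have conductance $\theta$.

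\begin{lemma}\label{l:lattice}
Let $f\in C(M)$ and $\tilde f(a):=f(r_a)$. Then $G_\lambda^{m_\theta,c_\theta}f(y)\to G^{m,c}_\lambda\tilde f(a)$ as $\theta\to0$, for every $a\in F$ and $y\in C_a$.
\end{lemma}

\begin{proof}
The function $u_\theta:=G_\lambda^{m_\theta,c_\theta}f$ is bounded by $\|f\|_\infty/\lambda$. Multiplying~\eqref{eq:chain} by $u_\theta$ and summing shows that $\sum_{\text{edges}}c_\theta(y,z)|u_\theta(y)-u_\theta(z)|^2$ is bounded. Every limit point of $u_\theta$ is therefore constant on each of the connected sets $C_a$. When we sum~\eqref{eq:chain} over $C_a$, the internal edges cancel. In the limit we obtain~\eqref{eq:chain} for $(m,c)$ and $\tilde f$.
\end{proof}

\subsection{From the lattice to a diffusion}\label{ss:Kramers}

Let $N\ge3$, and let $(m,c)$ be a nearest-neighbour chain on $\mathbb L_N$ with positive conductances. Choose $W\in C^\infty(M)$ such that $e^{-W}$ equals $m(y)$ at each site $y$ and $c(y,z)$ at the midpoint of each edge $yz$. With $\psi(s):=\sin^2(\pi s)$ and $Z_\e:=\int_0^1e^{-\psi/\e}$, set
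\begin{equation}\label{eq:crate}
V_\e(x):=\frac1\e\sum_{k=1}^d\psi(Nx_k)+W(x),\qquad\tau_\e:=N^{-2}Z_\e^2e^{1/\e}.
\end{equation}
The wells of the periodic part are the sites, and its lowest saddles are the midpoints of the edges. The next lemma is a case of the classical Eyring--Kramers limit~\cite{BEGK04}. We need it uniformly in the starting point, including points on the ridges, and therefore give a proof. The test function is a product of one-dimensional committors, similar to those in~\cite{ET16,PS22}.

\begin{lemma}[Kramers limit]\label{l:Kramers}
Let $f$ be Lipschitz and $\lambda>0$, and let $u_\e$ be the resolvent of the diffusion $(\tau_\e,V_\e)$ applied to $f$. As $\e\to0$, the distance from $u_\e(x)$ to the convex hull of
\[
\bigl\{G^{m,c}_\lambda f(y):\ y\in\mathbb L_N,\ |y-x|_\infty<1/N\bigr\}
\]
tends to zero, uniformly in $x\in M$.
\end{lemma}

\begin{proof}
We rescale space so that the lattice spacing is one, which removes $N$ from~\eqref{eq:crate}. Note that $Z_\e\sim\sqrt{\e/\pi}$ and that $Z'_\e:=\int_0^1e^{\psi/\e}=e^{1/\e}Z_\e$, so that $\tau_\e=Z_\e Z_\e'$. Put $w_\e:=Z_\e^{-d}e^{-V_\e}$ and $\cL_\e:=\Delta-\nabla V_\e\cdot\nabla$. Then $w_\e\,\dd x\rightharpoonup\sum_ym(y)\delta_y$. The function $u_\e$ is of class $C^2$ and satisfies $|u_\e|\le\|f\|_\infty/\lambda$, $|\cL_\e u_\e|\le2\|f\|_\infty/\tau_\e$, and
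\begin{equation}\label{eq:weak}
\tau_\e\int w_\e\nabla u_\e\cdot\nabla\Theta=\int w_\e(f-\lambda u_\e)\Theta\qquad\text{for all Lipschitz }\Theta .
\end{equation}
The choice $\Theta=u_\e$ gives
\begin{equation}\label{eq:energy}
\tau_\e\int w_\e|\nabla u_\e|^2\le C .
\end{equation}

\smallskip
\textit{Step 1: The solution is almost constant in each well.}
Fix $r\in(0,1/4)$ with $d\,\psi(2r)\le1/2$, and let $Q_y:=y+[-r,r]^d$. On $y+[-2r,2r]^d$ we have $\tau_\e w_\e\ge C^{-1}\e\,e^{1/(2\e)}$. By~\eqref{eq:energy}, the $L^2$-norm of $\nabla u_\e$ on this cube is exponentially small. Since $|\nabla V_\e|\le C/\e$, the interior $W^{2,p}$-estimate~\cite[Ch.~9]{GT01} on balls of radius $\e$, together with Poincar\'e's inequality, gives
\[
|\nabla u_\e(x)|\le C\bigl(\e^{-d/2}\|\nabla u_\e\|_{L^2(B_{2\e}(x))}+\e/\tau_\e\bigr).
\]
Hence $\nabla u_\e\to0$ uniformly on $Q_y$. Along a subsequence, $u_\e$ converges uniformly on each $Q_y$ to a constant $u(y)$.

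\smallskip
\textit{Step 2: The constants solve~\eqref{eq:chain}.}
Let $\phi_\e(s):=(Z'_\e)^{-1}\int_{|s|}^1e^{\psi/\e}$ for $|s|\le1$, and $\phi_\e(s):=0$ otherwise. Fix a site $y$, write $s=x-y$, and take $\Theta=\prod_k\phi_\e(s_k)$ in~\eqref{eq:weak}. The right-hand side converges to $m(y)(f(y)-\lambda u(y))$.

On the left-hand side, consider the term with $\partial_k$ in the region $0<s_k<1$, and let $z$ be the neighbour of $y$ in that direction. In this region
\[
\tau_\e w_\e\,\partial_k\Theta=-e^{-W}\nu_\e(s'),\qquad\nu_\e(s'):=\prod_{l\ne k}Z_\e^{-1}\phi_\e(s_l)e^{-\psi(s_l)/\e},
\]
where $s'=(s_l)_{l\ne k}$ and $\nu_\e\,\dd s'\rightharpoonup\delta_0$. We replace $e^{-W}$ by the constant $c(y,z)$. By~\eqref{eq:energy} and the Cauchy--Schwarz inequality, the square of the error is at most a constant times
\[
\int_{0<s_k<1}\bigl(1-c(y,z)e^W\bigr)^2\tau_\e w_\e|\partial_k\Theta|^2
\le C\int_{0<s_k<1}\bigl(1-c(y,z)e^W\bigr)^2\,\frac{e^{\psi(s_k)/\e}}{Z'_\e}\,\nu_\e(s')\,\dd s .
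\]
This tends to zero, because the last weight concentrates at the midpoint of the edge $yz$. After the replacement we can integrate exactly in $s_k$, and obtain
\[
c(y,z)\int\bigl(u_\e(y+s')-u_\e(z+s')\bigr)\nu_\e(s')\,\dd s'\longrightarrow c(y,z)\bigl(u(y)-u(z)\bigr).
\]
The regions $-1<s_k<0$ are treated in the same way. Summing over the $2d$ neighbours shows that $u=G^{m,c}_\lambda f$. In particular, the whole sequence converges.

\smallskip
\textit{Step 3: Arbitrary starting points.}
Let $X$ be the diffusion with generator $\cL_\e$, started at $x$ and lifted to $\R^d$. Let $\sigma$ be its hitting time of $\bigcup_yQ_y$. We have $\psi''=2\pi^2(1-2\psi)$ and $\psi'^2=4\pi^2\psi(1-\psi)$. Estimating the term with $\partial_kW$ by Young's inequality, we find
\[
\cL_\e\bigl[\psi(x_k)^2\bigr]\le4\pi^2\psi\Bigl(3-4\psi-\frac{\psi(1-\psi)}\e\Bigr)+C\e ,\qquad\psi=\psi(x_k).
\]
The bracket is at most $-1/2$ where $\psi\ge7/8$, and at most $3-\psi/(8\e)$ elsewhere. Hence $\cL_\e[\psi(x_k)^2]\le C\e$ everywhere, and for small $\e$ it is at most $-1$ where $\psi(x_k)\ge\psi(r)$. Dynkin's formula for $\sum_k\psi(x_k)^2$ then gives $\E_x\sigma\le C$.

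Next, the function $\xi\mapsto\psi(\xi_k)^2\one\{\xi_k\ge\lceil x_k\rceil\}$ is of class $C^2$, and $\cL_\e$ applied to it is at most $C\e$. It vanishes at $x$ and equals one where $\xi_k=\lceil x_k\rceil+\frac12$. By Dynkin's formula, the $k$-th coordinate reaches this value before time $\sigma$ with probability at most $C\e$. The same holds for the value $\lfloor x_k\rfloor-\frac12$. So with probability $1-O(\e)$, the point $X_\sigma$ lies in a cube $Q_y$ with $|y-x|_\infty<1$. Finally,
\[
|u_\e(x)-\E_xu_\e(X_\sigma)|\le\|\cL_\e u_\e\|_\infty\,\E_x\sigma\le C/\tau_\e .
\]
All constants are independent of $x$, and the lemma follows from Steps~1 and~2.
\end{proof}

\subsection{Proof of the `if' part of Theorem~\ref{thm:main}}

Let $P$ satisfy (a) and (b). Take $A=\partial K$, or $A=\emptyset$ if the paths are continuous. The function~\eqref{eq:edef} then satisfies~\eqref{eq:e}. Choose a dense sequence of Lipschitz functions $f_i\in C(M)$ with $f_1=\dist(\cdot,K)$, and a dense sequence $\lambda_j\in(0,\infty)$ with $\lambda_1=1$.

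Fix $n$, put $\eta=1/n$, and consider the pairs $(f_i,\lambda_j)$ with $i,j\le n$. We apply in turn Proposition~\ref{p:chains}, Lemma~\ref{l:channels} with a large $N\ge n$, Lemma~\ref{l:lattice} with a small $\theta$, and Lemma~\ref{l:Kramers} with a small $\e$. This yields $(\tau_n,V_n)$ such that, for every $x\in M$ and $i,j\le n$, the value $G^n_{\lambda_j}f_i(x)$ lies within $2/n$ of the convex hull of
\[
\bigl\{G_{\lambda_j}f_i(a):\ a\in F,\ C_a\text{ contains a site $y$ with }|y-x|_\infty<1/N\bigr\}.
\]
Since $G_1f_1=0$ on $K$, this gives~\eqref{R2}. Now let $x_n\to x\in K$. The function $\widetilde\omega$ in Lemma~\ref{l:channels} does not depend on $n$, so the points $a$ that belong to $x_n$ converge uniformly to $x$. Hence $G^n_{\lambda_j}f_i(x_n)\to G_{\lambda_j}f_i(x)$, and~\eqref{R1} follows from~\eqref{eq:resbounds}. By Proposition~\ref{p:equiv}, $\cI_P$ is the limit on $K$ of $(\tau_n,V_n)$.\qed

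\section{Proofs of the corollaries}

The functional $\cI_P$ determines $P$ through its zeros. By Theorem~\ref{thm:main} it therefore suffices to examine Definition~\ref{def:EDB} in each case.

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
On a finite set every subset is open and re-entrant. Assume extended detailed balance, and let $U$ be a communicating class. Since $P_t(a,b)>0$ for $a,b\in U$, the measure $\pi$ in~\eqref{eq:sym} is strictly positive on $U$. Differentiating at $t=0$ gives detailed balance on $U$.

Conversely, let $U\ne\emptyset$. Choose a class $C$ that meets $U$ and from which no other class meeting $U$ can be reached. A path that leaves $C$ does not return, so $m(a)P_t(a,b)$ is symmetric on $C\times C$. Also $P_t(a,b)=0$ for $a\in C$ and $b\in U\setminus C$. Hence the normalized restriction of $m$ to $C\cap U$ satisfies~\eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:flows}]
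Assume extended detailed balance, and let $\Omega(\cN)$ be an attractor. Let $U$ be the interior of $\cN$. For all large $t$ we have $\Phi_t(\cN)\subset U$, so $U$ is re-entrant. For such $t$ the law of $(x,\Phi_t(x))$ under $\pi$ is symmetric, which forces $\Phi_{2t}(x)=x$ for $\pi$-almost every $x$. Some $x\in U$ therefore satisfies this for all large rational $t$. By continuity $x$ is a rest point, and it lies in $\Omega(\cN)$.

Conversely, let $U\neq\emptyset$ be re-entrant. By compactness there are $0<t_0<t_1$ such that each orbit starting in $\overline U$ visits $U$ at a time in $[t_0,t_1]$. The compact set $S:=\bigcup_{0\le t\le t_1}\Phi_t(\overline U)$ is then forward invariant, and each orbit in $S$ visits $U$. The set of points whose orbit visits $U$ is open, so it contains a compact neighbourhood $\cN$ of $S$. All points of $\cN$ reach $U$ within a bounded time. Thus $\Omega(\cN)\subset S$, and $\Omega(\cN)$ is an attractor. A rest point $x\in\Omega(\cN)$ visits $U$, so it lies in $U$, and $\pi=\delta_x$ satisfies~\eqref{eq:sym}.

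In the two special cases the flow preserves Lebesgue measure. By Poincar\'e recurrence, almost every point of $\cN$ lies in $\Omega(\cN)$. In case~1, let $x$ minimize $H$ on $\Omega(\cN)$. If $\nabla H(x)\ne0$, then $\cN$ contains a non-empty open subset of $\R^{2k}$ on which $H<H(x)$, which contradicts minimality. So $x$ is a rest point. In case~2, the closed set $\Omega(\cN)$ equals the interior of $\cN$. Since $M$ is connected, the only attractor is $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
Let $U$ be a smooth connected open set with $\overline U\subset O$. For $x\in\partial U$ choose a small ball $B_r(z_0)\subset U$ with $x$ on its boundary, and put
\[
f(z):=\zeta(z)\bigl(e^{-\alpha|z-z_0|^2}-e^{-\alpha r^2}\bigr),
\]
where $\zeta\in C_c^\infty(O)$ is a non-negative cut-off that equals one near $x$. Then $f\le0$ outside $U$, $f(x)=0$, and $Lf(x)>0$ for large $\alpha$. Hence $P_tf(x)>0$ for small $t$, and $U$ is re-entrant.

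Differentiating~\eqref{eq:sym} at $t=0$ gives $\int fLg\,\dd\pi=\int gLf\,\dd\pi$ for $f,g\in C_c^\infty(U)$. Taking $g=1$ near the support of $f$ shows that $\int Lf\,\dd\pi=0$. Applying this to the product $fg$ we find
\[
\int fLg\,\dd\pi=-\int a\nabla f\cdot\nabla g\,\dd\pi .
\]
For $f$ with small support and $g$ equal to a coordinate function near that support, this says that $a\nabla\pi=b\,\pi$ in the sense of distributions. Hence $\pi$ has a smooth positive density on $U$, and $b=a\nabla\log\pi$ there. We conclude by exhausting $O$ with such sets $U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
After rescaling we may regard $K$ as a subset of $\R^k/\Z^k$. The set $\widehat K:=K\times[0,\frac12]\times\{0\}\subset M$ lies in a coordinate hyperplane. Dropping the last coordinate from the notation, define a Feller semigroup on $\widehat K$ by
\[
\widehat P_tf(x,s):=\bigl(P_{2st}f(\cdot,s)\bigr)(x).
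\]
Let $U\subset\widehat K$ be non-empty, open and re-entrant, and choose $(x,s)\in\overline U$ with minimal $s$. The process preserves $s$, so $U$ contains a point at level $s$. Since $U$ is open and $s$ is minimal, we must have $s=0$. Then $(x,0)$ is a rest point. It lies in $U$ by re-entrance, and its Dirac mass satisfies~\eqref{eq:sym}.

By Theorem~\ref{thm:main}, $\cI_{\widehat P}$ is a limit on $\widehat K$. For initial data on $K\times\{\frac12\}\times\{0\}$ it coincides with $\cI_P$.
\end{proof}

\end{document}
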